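\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Err}{\mathrm{Err}}
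\begin{document}
\title{Convergence rates for mean-field games in weak formulation:\\ a proof by a single coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Possama\"i and Tangpi on the rate at which Nash equilibria approach the mean-field equilibrium, for non-Markovian games with a dissipative drift and interaction through the controls. The Nash equilibrium and $N$ independent copies of the limit are glued along their Brownian motions, and the estimate follows from three linear inequalities between three numbers. Neither dynamic programming nor auxiliary forward--backward systems are used, and several assumptions become unnecessary. The original hypotheses are incompatible as printed, so we work under a consistent version of them. We obtain the general rate exactly as originally stated. We obtain its finite-dimensional refinement when the coefficients depend on the marginal laws of states and controls. When they depend on the joint law, we show that this refinement fails, and we correct it.
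\end{abstract}

\tableofcontents

\section{Introduction}

Mean-field games were proposed by Lasry and Lions \cite{LL} and by Huang, Malham\'e, and Caines \cite{HMC} as limits of symmetric games with many players. Proving that Nash equilibria do converge is one of the basic problems of the subject. Qualitative answers were obtained by compactness, by Fischer \cite{Fi} and Lacker \cite{La16} for open-loop equilibria and by Lacker \cite{La20} for closed-loop ones. Cardaliaguet, Delarue, Lasry, and Lions \cite{CDLL} derived rates from a smooth solution to the master equation. Lauri\`ere and Tangpi \cite{LT} derived them from the maximum principle and propagation of chaos, a route continued by Jackson and Tangpi \cite{JT} and Jackson and M\'esz\'aros \cite{JM}. These quantitative results concern Markovian models.

Possama\"i and Tangpi \cite[Theorem 2.10]{PT} reached path-dependent models by working in the weak formulation of Carmona and Lacker \cite{CL}, where controls act through a change of measure. Their theorem gives a rate for the value and for the law of the control of every player, provided that the drift is sufficiently dissipative. Possama\"i and Rossato \cite{PR} have since carried the method over to time-inconsistent games. We know of no other proof of the theorem.

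The difficulty specific to the weak formulation is that the two equilibria come with different probability measures and different Brownian motions, so that their equations cannot be subtracted. In \cite{PT}, both equilibria are first described by backward SDEs (BSDEs) through dynamic programming. An auxiliary, fully coupled, $N$-particle forward--backward system is then introduced under each of the two measures. Its solvability is assumed, the laws of its two versions are identified, and each version is compared with one of the equilibria. Each comparison is made for the sum over the players, and then again for a single player.

Our proof has no intermediate system. It goes as follows:
\begin{itemize}
\item[$(i)$] represent the \emph{realised} reward of each player as a stochastic integral; one explicit deviation shows that the equilibrium control maximises the Hamiltonian;
\item[$(ii)$] glue the $N$-player equilibrium to $N$ independent copies of the mean-field equilibrium so that the Brownian motions coincide, which requires solving no equation;
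\item[$(iii)$] subtract the equations, once, and measure the errors by their maximum over the players.
\end{itemize}
Besides being shorter, this argument needs neither the solvability of a forward--backward system, nor the uniqueness of the mean-field equilibrium. It also improves the error term $NR_N^2$ of \cite{PT} to $R_N^2$, where $R_N$ measures the discrepancy between the maximisers of the $N$-player and mean-field Hamiltonians.

The tools are classical. Step $(i)$ is the policy improvement argument of Howard \cite{Ho}, within the martingale approach to control of Davis and Varaiya \cite{DV}. Step $(ii)$ is the construction of Yamada and Watanabe \cite{YW}. Step $(iii)$ is the synchronous comparison expounded by Sznitman \cite{Sz}, with the weighted norms of El Karoui, Peng, and Quenez \cite{EPQ}; for backward particle systems, see Lauri\`ere and Tangpi \cite{LTb} and Gao, Hu, and Wen \cite{GHW}. Closing the estimates by dissipativity is the idea of \cite{LT,PT}, and Horst, Schmidek, and Zhang \cite{HSZ} also take a maximum over the players to get dimension-free bounds. Our contribution is to notice that $(ii)$ makes the direct comparison available in the weak formulation.

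Two points in the statement of \cite[Theorem 2.10]{PT} require care. First, its drift is assumed to be both bounded and strictly dissipative, which is impossible. Read literally, the theorem is therefore vacuous. We make no use of this, and prove it under consistent hypotheses, which we compare with the printed ones in Section \ref{sec:main}. Second, its rates involve the empirical measures of states and controls separately, although the coefficients depend on their joint law. The passage from one to the other is not argued in \cite{PT}. We prove that it is legitimate on path space, so the general rate holds as stated. In the finite-dimensional refinement it is not always legitimate: there we give a counter-example and a corrected rate.

Section \ref{sec:setting} describes the games and states the theorem. Step $(i)$ occupies Section \ref{sec:bsde}, and steps $(ii)$ and $(iii)$ Section \ref{sec:limit}. Section \ref{sec:rates} deals only with empirical measures of independent samples, and puts the rates in their final form.

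{\footnotesize
\textbf{Notations:} Fix $T>0$. Euclidean and Frobenius norms are written $|\cdot|$. We let $\Cc_m\coloneqq C([0,T];\R^m)$ and $\|x\|_t\coloneqq\sup_{s\le t}|x_s|$. The action space is a compact metric space $(A,\bar d)$, and $\Cc_m\times A$ carries the metric $(\|x-x'\|_T^2+\bar d^2(a,a'))^{1/2}$. The set $\Pc_2(E)$ of probability measures on $E$ with finite second moment carries the Wasserstein distance $\Wc_2$. For $\xi\in\Pc_2(\Cc_m\times A)$, $\xi^1$ is the first marginal and $|\xi|_2^2\coloneqq\int\|x\|_T^2\,\xi^1(\dd x)$. The empirical measure of an $N$-tuple $u$ is $L^N(u)$. For $\bx\in\Cc_m^N$ and $\ba\in A^N$, we set $L^N_t(\bx,\ba)\coloneqq\frac1N\sum_j\delta_{(x^j_{\cdot\wedge t},a^j)}$, with first marginal $L_t^N(\bx)$. Lipschitz constants refer to the sum of the distances between the arguments. Finally, $\mathcal E$ is the stochastic exponential.\par}

\section{The games in weak formulation: setting and main results}\label{sec:setting}

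\subsection{Probabilistic setting}

The data are a point $x_0\in\R^m$ and Borel maps
\[
\sigma_t(x)\in\R^{m\times d},\qquad b_t(x,\xi,a)\in\R^d,\qquad f_t(x,\xi,a)\in\R,\qquad g(x,\mu)\in\R,
\]
of $t\in[0,T]$, $x\in\Cc_m$, $\xi\in\Pc_2(\Cc_m\times A)$, $a\in A$ and $\mu\in\Pc_2(\Cc_m)$. Maps indexed by $t$ depend on $x$ only through $x_{\cdot\wedge t}$.

Let $\PP$ be the Wiener measure on $\Omega_N\coloneqq\Cc_d^N$, with canonical process $(W^1,\dots,W^N)$ and completed filtration $\F_N=(\Fc_t)_{t\le T}$. The states $\X=(X^1,\dots,X^N)$ are the strong solutions of
\[
X^i_t=x_0+\int_0^t\sigma_s(X^i)\,\dd W^i_s .
\]
A control is an $A$-valued, $\F_N$-predictable process. When $N=1$ we drop the index $i$.

\subsection{The finite-player game}

A profile of controls $\alpha=(\alpha^1,\dots,\alpha^N)$ determines a measure and rewards
\[
\frac{\dd\PP^\alpha}{\dd\PP}\coloneqq\mathcal E\bigg(\sum_{j=1}^N\int_0^\cdot b_t\big(X^j,L^N_t(\X,\alpha_t),\alpha^j_t\big)\cdot\dd W^j_t\bigg)_T,
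\]
\[
U^i(\alpha)\coloneqq\int_0^Tf_t\big(X^i,L^N_t(\X,\alpha_t),\alpha^i_t\big)\dd t+g\big(X^i,L^N_T(\X)\big).
\]
A profile $\hat\alpha^N$ is a \emph{Nash equilibrium} if no player $i$ can increase $\E^{\PP^\alpha}[U^i(\alpha)]$ by changing the $i$-th control alone. We denote by $V^{i,N}$ the expected reward of player $i$ at this equilibrium.

For $\bx\in\Cc_m^N$, $z\in(\R^d)^{N\times N}$ and $\ba\in A^N$, the Hamiltonian of player $i$ is
\[
H^i_t(\bx,z,\ba)\coloneqq f_t\big(x^i,L^N_t(\bx,\ba),a^i\big)+\sum_{j=1}^Nb_t\big(x^j,L^N_t(\bx,\ba),a^j\big)\cdot z^{i,j}.
\]
We let $\Oc^N(t,\bx,z)$ be the set of $\ba$ such that, for every $i$, $a^i$ maximises $H^i_t(\bx,z,\cdot)$ when the other coordinates of $\ba$ are frozen.

\subsection{The mean-field game}

On $\Omega_1$, given a control $\alpha$ and a Borel flow $(\xi_t)_{t\le T}$ with $\sup_t|\xi_t|_2<\infty$, set
\[
\frac{\dd\PP^{\alpha,\xi}}{\dd\PP}\coloneqq\mathcal E\bigg(\int_0^\cdot b_t(X,\xi_t,\alpha_t)\cdot\dd W_t\bigg)_T,\qquad
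J^\xi(\alpha)\coloneqq\E^{\PP^{\alpha,\xi}}\bigg[\int_0^Tf_t(X,\xi_t,\alpha_t)\dd t+g(X,\xi^1_T)\bigg].
\]
A \emph{mean-field equilibrium} is a pair $(\hat\alpha,\hat\xi)$ such that $\hat\alpha$ maximises $J^{\hat\xi}$, and $\hat\xi_t$ is the law of $(X_{\cdot\wedge t},\hat\alpha_t)$ under $\hat\PP\coloneqq\PP^{\hat\alpha,\hat\xi}$ for every $t$.\footnote{Asking this for almost every $t$, with $\hat\xi^1_T$ the law of $X$ as in \cite[Proposition 2.8]{PT}, amounts to the same after changing $\hat\xi$ on a null set.} We write $V\coloneqq J^{\hat\xi}(\hat\alpha)$, $\hat\mu_t\coloneqq\hat\xi^1_t$, and $\hat\nu_t\coloneqq\hat\PP\circ\hat\alpha_t^{-1}$.

\subsection{Main results}\label{sec:main}

Let $\beta\coloneqq\sigma b$. This is the drift of the state under the controlled measures.

\begin{assumption}\label{ass}
There are non-negative constants $C_0$, $\ell$, $K$ and $(R_N)_{N\ge1}$ such that, for all values of the arguments,

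$(i)$ $b_t(x,\cdot,\cdot)$ is continuous, and $|\sigma|$, $|b|$, $|\beta|$, $|f|$ are at most $C_0(1+\|x\|_t+|\xi|_2)$;

$(ii)$ $\sigma_t$, $f_t$ and $g$ are $\ell$-Lipschitz;

$(iii)$ the drift is dissipative, in the sense that
\[
(x_t-x'_t)\cdot\big(\beta_t(x,\xi,a)-\beta_t(x',\xi',a')\big)\le-K|x_t-x'_t|^2+\ell|x_t-x_t'|\big(\|x-x'\|_t+\Wc_2(\xi,\xi')+\bar d(a,a')\big);
\]
$(iv)$ the map $a\longmapsto f_t(x,\xi,a)+b_t(x,\xi,a)\cdot z$ has a unique maximiser, of the form $\Lambda_t(x,\xi^1,z)$, where $\Lambda$ is Borel and $\Lambda_t$ is $\ell$-Lipschitz;

$(v)$ every $\ba\in\Oc^N(t,\bx,z)$ satisfies, for each $i$,
\[
\bar d\Big(a^i,\Lambda_t\big(x^i,L^N_t(\bx),z^{i,i}\big)\Big)\le\ell R_N\bigg(1+\|x^i\|_t+\sum_{j=1}^N|z^{i,j}|\bigg).
\]
\end{assumption}

\paragraph{Comments on the assumptions}
We compare these conditions with \cite[Assumption 2.9]{PT}.

\emph{What is weakened.} In \cite{PT}, $b$ is bounded, and dissipative with right-hand side $-K\|x-x'\|_T^2$. Two distant constant paths show that no function has both properties when $K>0$; the price impact example and the case study of \cite{PT} in fact use the drift $a-Kx_t$. We relax boundedness to linear growth, and $-K\|x-x'\|_T^2$ to $-K|x_t-x_t'|^2$. Any drift which is dissipative in $x$ and $\ell$-Lipschitz in $(\xi,a)$ satisfies $(iii)$.

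\emph{What is made explicit.} Three conventions are used in the proof in \cite{PT} without appearing among its hypotheses. The volatility is Lipschitz: its Lipschitz constant enters the threshold for $K$ in the proof of \cite[Proposition 4.3]{PT}. The players start from the same point: their limiting states are taken to be identically distributed. Finally, the dissipativity and Lipschitz conditions bear on the drift of the state, which is written $b$ in \cite[Section 4.2]{PT} but equals $\sigma b$. The two agree when $\sigma$ is the identity. In general a sign condition on $b$ alone cannot be meant, since $(\sigma,b)$ and $(-\sigma,-b)$ define the same game.

\emph{What is kept.} The local Lipschitz condition on $f$ in \cite{PT} is global because $A$ is compact. Conditions $(iv)$ and $(v)$ come from \cite[Assumption 2.9.$(ii)$, $(iii)$, $(v)$]{PT}. There, $a^i$ is a Lipschitz function $\Lambda_t(x^i,L^N_t(\bx),z^{i,i},\aleph^{i,N})$ with an extra argument bounded by $R_N(1+\|x^i\|_t+\sum_j|z^{i,j}|)$, and our $\Lambda$ is its value at $\aleph^{i,N}=0$.

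\emph{What is dropped.} We do not assume uniqueness of the mean-field equilibrium, the solvability condition \cite[Assumption 2.9.$(vi)$]{PT}, or any asymptotic behaviour of $R_N$.

\medskip
Fix a mean-field equilibrium, and let $(\bar X^i,\bar\alpha^i)_{i\le N}$ be independent copies of $(X,\hat\alpha)$ under $\hat\PP$, with $\bar\X\coloneqq(\bar X^i)_{i\le N}$ and $\bar\alpha\coloneqq(\bar\alpha^i)_{i\le N}$. The rates are expressed through
\[
\gamma_N\coloneqq\sup_{t\le T}\E\Big[\Wc_2^2\big(L^N_t(\bar\X),\hat\mu_t\big)+\Wc_2^2\big(L^N(\bar\alpha_t),\hat\nu_t\big)\Big],\qquad
r_{N,n}\coloneqq\begin{cases}N^{-1/2},&n<4,\\ N^{-1/2}\log(1+N),&n=4,\\ N^{-2/n},&n>4.\end{cases}
\]
For a Nash equilibrium $\hat\alpha^N$, the quantity to be estimated is
\[
\Err_N\coloneqq\max_{i\le N}\bigg\{|V^{i,N}-V|^2+\int_0^T\Wc_2^2\Big(\PP^{\hat\alpha^N}\circ(\hat\alpha^{i,N}_t)^{-1},\hat\nu_t\Big)\dd t\bigg\}.
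\]

\begin{theorem}\label{thm}
There is $\delta>0$, depending only on $\ell$ and $T$, with the following property. Let Assumption \ref{ass} hold with $K\ge\delta$, and let $(\hat\alpha,\hat\xi)$ be a mean-field equilibrium. Then there is $C>0$ such that, for every $N\ge1$ and every Nash equilibrium of the $N$-player game,
\begin{equation}\label{eq:main}
\Err_N\le C\bigg(\frac1N+NR_N^2+\gamma_N\bigg).
\end{equation}
Moreover, $\Err_N\longrightarrow0$ if $NR_N^2\longrightarrow0$.

Suppose further that $A\subset\R^k$, that $b_t$ and $f_t$ depend on $\xi$ only through the law of $(x_t,a)$, and that $g$ depends on $\mu$ only through the law of $x_T$. Then
\begin{equation}\label{eq:joint}
\Err_N\le C\big(NR_N^2+r_{N,m+k}\big),
\end{equation}
and, if $b_t$ and $f_t$ depend only on the two marginals of the law of $(x_t,a)$,
\begin{equation}\label{eq:marg}
\Err_N\le C\big(NR_N^2+r_{N,m}+r_{N,k}\big).
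\end{equation}
In all three bounds, $NR_N^2$ can be replaced by $R_N^2$ whenever $NR_N^2\le1$.
\end{theorem}

\begin{remark}
Inequality \eqref{eq:main} consists of the two general estimates of {\rm\cite[Theorem 2.10]{PT}}, with the same $\gamma_N$. The finite-dimensional estimate stated there is \eqref{eq:marg}, with additional terms $1/N$ and $N^{-(q-2)/q}$, $q>2$, but without the restriction to marginals. The second example below shows that this restriction cannot be removed.
\end{remark}

\subsection{Examples}

\paragraph{A game satisfying the assumptions}
Take $m=d=1$, $\sigma=1$, $A=[-1,1]$, $b_t=a-Kx_t$ and
\[
f_t(x,\xi,a)=-\frac{a^2}2+\int a'\,\xi(\dd x',\dd a')+F(x_{\cdot\wedge t},\xi^1),
\]
with $F$ and $g$ Lipschitz. This is a path-dependent version of the case study in \cite[Section 4.1]{PT}. If $\mathrm P_A$ is the projection on $A$, then $\Lambda=\mathrm P_A(z)$, and $\ba\in\Oc^N(t,\bx,z)$ means that $a^i=\mathrm P_A(z^{i,i}+1/N)$ for all $i$. Assumption \ref{ass} holds with $R_N=1/N$ and with $\ell$ independent of $K$. Since $\delta$ does not depend on $C_0$, the condition $K\ge\delta$ holds for all large $K$.

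\paragraph{A game for which the dimension $m+k$ is needed}
Take $m=d\ge5$, $\sigma=\mathrm I_m$, $b_t=-Kx_t$, $g=0$ and $A=[-1,1]$. Whatever the controls, the states are independent Ornstein--Uhlenbeck processes. Let $\phi_t(x)$ be the hyperbolic tangent of the first coordinate of $x_{t/2}$, and let $\zeta_t$ be the law of $(X_t,\phi_t(X))$ for such a process. Writing $\xi^{[t]}$ for the law of $(x_t,a)$ under $\xi$, and $\Wc_1$ for the $1$-Wasserstein distance, set
\[
f_t(x,\xi,a)\coloneqq\Wc_1\big(\xi^{[t]},\zeta_t\big)-2|a-\phi_t(x)|.
\]
At an empirical measure, the first term is $1/N$-Lipschitz in each action. Hence Assumption \ref{ass} holds with $\Lambda=\phi$, $R_N=0$ and $\ell$ independent of $K$. In both games the equilibrium is to play $\phi_t$ of one's own state, and $V=0$. The law $\zeta_t$ has a density on $\R^{m+1}$ which is bounded uniformly in $t\in[T/2,T]$. For $c>0$ small, $N$ balls of radius $cN^{-1/(m+1)}$ therefore carry at most half of its mass, so $V^{i,N}\ge\frac{cT}4N^{-1/(m+1)}$. Thus \eqref{eq:joint} is attained, whereas the finite-dimensional bound of \cite{PT} with $q>4$ is of the smaller order $N^{-2/m}$.

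\section{BSDE description of the equilibria}\label{sec:bsde}

Assumption \ref{ass} is in force from now on. The letter $C$ denotes constants which depend neither on $N$ nor on the Nash equilibrium. We begin with a routine consequence of linear growth.

\begin{lemma}\label{lem:moments}
Each $\PP^\alpha$ is a probability measure, and for every $p\ge2$, $\E^{\PP^\alpha}[\|X^i\|_T^p]$ is bounded uniformly in $N$, $i$ and $\alpha$. The same holds for $\PP^{\alpha,\xi}$ when $\xi$ is fixed.
\end{lemma}

\begin{proof}
Let $\tau_n\coloneqq T\wedge\inf\{t:\max_j|X^j_t|\ge n\}$. Up to $\tau_n$ the integrands $b$ are bounded, so the stopped exponential defines a probability $\PP_n$, under which the states have drift $\beta$ until $\tau_n$. We have $|L^N_t(\X,\alpha_t)|_2^p\le\frac1N\sum_j\|X^j\|_t^p$. Hence the Burkholder--Davis--Gundy (BDG) and Gronwall inequalities give $\max_j\E^{\PP_n}[\|X^j\|^p_{\tau_n}]\le C_p$, uniformly in $n$, $N$ and $\alpha$. It follows that $\PP^\alpha[\tau_n=T]=\PP_n[\tau_n=T]\longrightarrow1$. So $\PP^\alpha$ has mass one, and the moment bound follows by monotone convergence. The proof for $\PP^{\alpha,\xi}$ is identical.
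\end{proof}

We use the stability of martingale representation under a change of measure \cite[Theorem III.5.24]{JS}, in the following form. Let $\PP'$ be equivalent to $\PP$, and let $B$ be the $\PP'$--Brownian motion given by Girsanov's theorem. Then every $U\in L^2(\Fc_T,\PP')$ equals $\E^{\PP'}[U]+\int_0^TZ_t\cdot\dd B_t$, for some $\F_N$-predictable $Z\in L^2(\dd t\otimes\PP')$.

\begin{proposition}\label{prop:bsde}
$(i)$ Let $\alpha$ be a Nash equilibrium. Set $\xi^N_t\coloneqq L^N_t(\X,\alpha_t)$, $\mu^N_t\coloneqq L_t^N(\X)$ and $B^j\coloneqq W^j-\int_0^\cdot b_t(X^j,\xi^N_t,\alpha^j_t)\dd t$. There are processes $Y^i$ and $Z^{i,j}$, with $\|Y^i\|_T\in L^2(\PP^\alpha)$ and $Z^{i,j}\in L^2(\dd t\otimes\PP^\alpha)$, such that
\[
\dd Y^i_t=-f_t(X^i,\xi^N_t,\alpha^i_t)\dd t+\sum_{j=1}^NZ^{i,j}_t\cdot\dd B^j_t,\qquad Y^i_T=g(X^i,\mu^N_T),\qquad Y_0^i=V^{i,N},
\]
and $\alpha_t\in\Oc^N(t,\X,Z_t)$, $\dd t\otimes\PP$--a.e.

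$(ii)$ Set $\hat B\coloneqq W-\int_0^\cdot b_t(X,\hat\xi_t,\hat\alpha_t)\dd t$. There are processes $\hat Y$ and $\hat Z$, with the same integrability under $\hat\PP$, such that
\[
\dd\hat Y_t=-f_t(X,\hat\xi_t,\hat\alpha_t)\dd t+\hat Z_t\cdot\dd\hat B_t,\qquad\hat Y_T=g(X,\hat\mu_T),\qquad\hat Y_0=V,
\]
and $\hat\alpha_t=\Lambda_t(X,\hat\mu_t,\hat Z_t)$, $\dd t\otimes\PP$--a.e.
\end{proposition}

\begin{proof}
The reward $U^i(\alpha)$ is in $L^2(\PP^\alpha)$ by Lemma \ref{lem:moments}, so it can be written $V^{i,N}+\sum_j\int_0^TZ^{i,j}_t\cdot\dd B^j_t$. Starting $Y^i$ from $V^{i,N}$ with the stated dynamics gives the terminal condition and the integrability.

Let $h_t(a)$ be the value of $H^i_t(\X,Z_t,\cdot)$ at the vector $\alpha_t$ with its $i$-th coordinate replaced by $a$. Fix $a\in A$ and $n\ge1$. Let $\alpha'$ be the profile obtained from $\alpha$ when player $i$ switches to $a$ on the predictable set
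\[
S\coloneqq\Big\{(t,\omega):h_t(a)>h_t(\alpha^i_t),\ \max_j\|X^j\|_t\le n\Big\},
\]
and let $B'$ be the corresponding $\PP^{\alpha'}$--Brownian motion. The derivative of $B^j-B'^j$ is the change in the $j$-th integrand $b$ caused by the switch. Therefore
\[
U^i(\alpha')=V^{i,N}+\sum_{j=1}^N\int_0^TZ^{i,j}_t\cdot\dd B'^j_t+\int_0^T\mathbf 1_S\big(h_t(a)-h_t(\alpha^i_t)\big)\dd t .
\]
These changes are bounded, so $\dd\PP^{\alpha'}/\dd\PP^\alpha\in L^2(\PP^\alpha)$. By the Cauchy--Schwarz inequality, $(\int_0^T|Z^{i,j}_t|^2\dd t)^{1/2}$ is $\PP^{\alpha'}$-integrable, and the stochastic integrals are centred under $\PP^{\alpha'}$. Since $\E^{\PP^{\alpha'}}[U^i(\alpha')]\le V^{i,N}$, the set $S$ is negligible. Now let $n$ range over the integers and $a$ over a countable dense subset of $A$. As $h_t$ is continuous, $\alpha^i_t$ maximises it almost everywhere, which proves $(i)$.

For $(ii)$, apply the same argument to the single player facing $\hat\xi$, with $h_t(a)\coloneqq f_t(X,\hat\xi_t,a)+b_t(X,\hat\xi_t,a)\cdot\hat Z_t$, and use Assumption \ref{ass}.$(iv)$.
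\end{proof}

\section{The limit theorem}\label{sec:limit}

We bound $\Err_N$ by the sampling error of the independent copies,
\[
\Gamma_N\coloneqq\E\bigg[\Wc_2^2\big(L^N_T(\bar\X),\hat\mu_T\big)+\int_0^T\Wc_2^2\big(L^N_t(\bar\X,\bar\alpha_t),\hat\xi_t\big)\dd t\bigg].
\]

\begin{proposition}\label{prop:core}
There is $\delta>0$, depending only on $\ell$ and $T$, such that $\Err_N\le C(\Gamma_N+R_N^2)$ whenever $K\ge\delta$ and $NR_N^2\le1$.
\end{proposition}

Fix a Nash equilibrium $\alpha$, and keep the notation of Proposition \ref{prop:bsde}.

\subsection{Step 1: the coupling}

The Nash equilibrium lives on $(\Omega_N,\PP^\alpha)$. On $(\Omega_N,\hat\PP^{\otimes N})$, let $(\bar X^i,\bar\alpha^i,\bar Y^i,\bar Z^i,\bar B^i)$ be $(X,\hat\alpha,\hat Y,\hat Z,\hat B)$ evaluated at the $i$-th coordinate. Both $B=(B^i)_{i\le N}$ and $\bar B=(\bar B^i)_{i\le N}$ are $\F_N$--Brownian motions under their respective measures. The next lemma is the construction of \cite{YW}, whose proof we recall.

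\begin{lemma}
There is a probability $\Q$ on $\Omega_N\times\Omega_N$, with marginals $\PP^\alpha$ and $\hat\PP^{\otimes N}$, under which $B(\omega)=\bar B(\bar\omega)$ almost surely, and this process is a Brownian motion for the product filtration.
\end{lemma}

\begin{proof}
Let $P_w$ be a regular conditional distribution of $\PP^\alpha$ given $B=w$, and $\bar P_w$ one of $\hat\PP^{\otimes N}$ given $\bar B=w$. Both $B$ and $\bar B$ have law $\PP$, so $\Q\coloneqq\int P_w\otimes\bar P_w\,\PP(\dd w)$ has the required marginals, and $B=\bar B$, $\Q$--a.s.

Take Borel sets $F,\bar F\in\Fc_t$. The increments of $B$ after $t$ are independent of $(\mathbf 1_F,B_{\cdot\wedge t})$ under $\PP^\alpha$, so $P_w[F]$ is almost surely a function of $w_{\cdot\wedge t}$. The same is true of $\bar P_w[\bar F]$. Hence, for $s>t$ and $\varphi$ bounded and Borel,
\[
\E^\Q\big[\mathbf 1_{F\times\bar F}\,\varphi(B_s-B_t)\big]=\int P_w[F]\bar P_w[\bar F]\varphi(w_s-w_t)\,\PP(\dd w)=\Q[F\times\bar F]\int\varphi(w_s-w_t)\,\PP(\dd w).\qedhere
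\]
\end{proof}

For the rest of this section we work under $\Q$, with the augmented product filtration. The equations of Proposition \ref{prop:bsde} remain valid, and are now driven by the same Brownian motion. So are the state equations
\[
\dd X^i_t=\beta_t(X^i,\xi^N_t,\alpha^i_t)\dd t+\sigma_t(X^i)\dd B^i_t,\qquad
\dd\bar X^i_t=\beta_t(\bar X^i,\hat\xi_t,\bar\alpha^i_t)\dd t+\sigma_t(\bar X^i)\dd B^i_t .
\]

\subsection{Step 2: three inequalities}

Set $\Delta X^i\coloneqq X^i-\bar X^i$, $\Delta Y^i\coloneqq Y^i-\bar Y^i$ and $\Delta Z^i\coloneqq(Z^{i,j}-\mathbf 1_{\{j=i\}}\bar Z^i)_{j\le N}\in\R^{dN}$. For some $\lambda\ge1$ to be chosen, let $\rho_t\coloneqq\e^{-\lambda(T-t)}$, and consider the finite numbers
\begin{gather*}
D_X\coloneqq\max_i\E\big[\|\Delta X^i\|_T^2\big],\qquad
D_\alpha\coloneqq\max_i\E\int_0^T\rho_t\,\bar d^2(\alpha^i_t,\bar\alpha^i_t)\dd t,\\
D_Z\coloneqq\max_i\bigg\{\rho_0|\Delta Y^i_0|^2+\E\int_0^T\rho_t|\Delta Z^i_t|^2\dd t\bigg\}.
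\end{gather*}
Below, $c$ denotes constants depending only on $\ell$ and $T$, and in particular not on $\lambda$ or $K$. Matching particles with the same index and using the triangle inequality, we get
\begin{equation}\label{eq:triangle}
\begin{aligned}
\Wc_2^2(\mu^N_t,\hat\mu_t)&\le\frac2N\sum_{j=1}^N\|\Delta X^j\|_t^2+2\Wc_2^2\big(L^N_t(\bar\X),\hat\mu_t\big),\\
\Wc_2^2(\xi^N_t,\hat\xi_t)&\le\frac2N\sum_{j=1}^N\Big(\|\Delta X^j\|_t^2+\bar d^2(\alpha^j_t,\bar\alpha^j_t)\Big)+2\Wc_2^2\big(L^N_t(\bar\X,\bar\alpha_t),\hat\xi_t\big).
\end{aligned}
\end{equation}
Let $\varepsilon^i_t\coloneqq\|\Delta X^i\|_t+\Wc_2(\xi^N_t,\hat\xi_t)+\bar d(\alpha^i_t,\bar\alpha^i_t)$. Since $\rho\le1$, and taking marginals decreases $\Wc_2$, it follows that
\begin{equation}\label{eq:eps}
\begin{aligned}
\E\bigg[\Wc_2^2(\mu^N_T,\hat\mu_T)+\int_0^T\Wc_2^2(\mu^N_t,\hat\mu_t)\dd t\bigg]&\le c(D_X+\Gamma_N),\\
\E\int_0^T\rho_t|\varepsilon^i_t|^2\dd t&\le c(D_X+D_\alpha+\Gamma_N).
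\end{aligned}
\end{equation}

\emph{The states.} It\^o's formula, Assumption \ref{ass}.$(ii)$--$(iii)$ and the inequality $-2Ky^2+2\ell y\varepsilon\le\ell^2\varepsilon^2/(2K)$ give
\[
|\Delta X^i_t|^2\le\frac{\ell^2}{2K}\int_0^t|\varepsilon^i_s|^2\dd s+\ell^2\int_0^t\|\Delta X^i\|_s^2\dd s+2\int_0^t\Delta X^i_s\cdot\big(\sigma_s(X^i)-\sigma_s(\bar X^i)\big)\dd B^i_s .
\]
By the BDG and Young inequalities, the expected supremum of the last term over $[0,t]$ is at most $\frac12\E[\|\Delta X^i\|_t^2]+c\int_0^t\E[\|\Delta X^i\|_s^2]\dd s$. Gronwall's lemma then yields $\E[\|\Delta X^i\|_T^2]\le\frac cK\E\int_0^T|\varepsilon^i_t|^2\dd t$. By \eqref{eq:eps},
\begin{equation}\label{eq:X}
D_X\le\frac{c\,\e^{\lambda T}}K(D_X+D_\alpha+\Gamma_N).
\end{equation}

\emph{The values.} The drift of $\Delta Y^i$ is at most $\ell\varepsilon^i$ in absolute value. Apply It\^o's formula to $\rho_t|\Delta Y^i_t|^2$. The stochastic integral is a martingale, by the integrability in Proposition \ref{prop:bsde}, so
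\begin{align*}
\rho_0|\Delta Y^i_0|^2+\E\int_0^T\rho_t|\Delta Z^i_t|^2\dd t
&\le\E\big[|\Delta Y^i_T|^2\big]+\E\int_0^T\rho_t\big(2\ell|\Delta Y^i_t|\varepsilon^i_t-\lambda|\Delta Y^i_t|^2\big)\dd t\\
&\le\E\big[|\Delta Y^i_T|^2\big]+\frac{\ell^2}\lambda\E\int_0^T\rho_t|\varepsilon^i_t|^2\dd t .
\end{align*}
Since $|\Delta Y^i_T|\le\ell\big(\|\Delta X^i\|_T+\Wc_2(\mu^N_T,\hat\mu_T)\big)$, we deduce from \eqref{eq:eps} that
\begin{equation}\label{eq:Z}
D_Z\le c(D_X+\Gamma_N)+\frac c\lambda D_\alpha .
\end{equation}

\emph{The controls.} We have $\sum_j|Z^{i,j}_t|\le|\bar Z^i_t|+\sqrt N|\Delta Z^i_t|$. Proposition \ref{prop:bsde} and Assumption \ref{ass}.$(iv)$--$(v)$ thus give, almost everywhere,
\[
\bar d(\alpha^i_t,\bar\alpha^i_t)\le\ell\big(\|\Delta X^i\|_t+\Wc_2(\mu^N_t,\hat\mu_t)+|\Delta Z^i_t|\big)+\ell R_N\big(1+\|X^i\|_t+|\bar Z^i_t|+\sqrt N|\Delta Z^i_t|\big).
\]
Here $\sqrt NR_N\le1$, the moments of $X^i$ are bounded by Lemma \ref{lem:moments}, and the law of $\bar Z^i$ does not depend on $N$ or $i$. Squaring, integrating against $\rho$ and using \eqref{eq:eps}, we obtain
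\begin{equation}\label{eq:a}
D_\alpha\le c(D_X+D_Z+\Gamma_N)+CR_N^2 .
\end{equation}

\subsection{Step 3: conclusion}

Insert \eqref{eq:Z} in \eqref{eq:a}, and fix $\lambda$, depending only on $\ell$ and $T$, so that the coefficient of $D_\alpha$ on the right is at most $1/2$. This gives
\[
D_\alpha+D_Z\le c(D_X+\Gamma_N)+CR_N^2 .
\]
Insert this in \eqref{eq:X}, and choose $\delta$, again depending only on $\ell$ and $T$, so that the coefficient of $D_X$ on the right is at most $1/2$ for $K\ge\delta$. Then $D_X+D_\alpha+D_Z\le C(\Gamma_N+R_N^2)$. Finally, $\Delta Y^i_0=V^{i,N}-V$, and $(\alpha^i_t,\bar\alpha^i_t)$ is a coupling of the two laws appearing in $\Err_N$. Hence $\Err_N\le\e^{\lambda T}(D_Z+D_\alpha)$, which proves Proposition \ref{prop:core}.\qed

\section{Rates for the empirical measures}\label{sec:rates}

\subsection{Joint and marginal rates on path space}

The distance between two joint laws is not controlled by the distances between their marginals. In our situation, however, sampling the path is already so slow that adding the control does not change the order.

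\begin{proposition}\label{prop:sampling}
We have $\Gamma_N\le C/\log(1+N)$ and $\Gamma_N\le C(1/N+\gamma_N)$.
\end{proposition}

The logarithmic upper bound for the path alone is due to He and Yuan \cite[Theorems 2.1 and 2.2]{HY}, who use an adaptive partition of time. Step 1 below is a short variant, which suffices when all moments are finite. The passage from a finite approximation to empirical measures follows Boissard and Le Gouic \cite{BL}, and the use of small balls for lower bounds follows Dereich, Fehringer, Matoussi, and Scheutzow \cite{DFMS}.

\begin{proof}
The sequence $(\Gamma_N)$ is bounded, so we may take $N$ large. We work under $\hat\PP$, and write $X=x_0+\int_0^\cdot\beta_s\dd s+M$, with $M=\int_0^\cdot\sigma_s\dd\hat B_s$ and $|\beta_s|+|\sigma_s|\le C(1+\|X\|_T)$. For an integer $n\ge1$, divide $[0,T]$ into $n$ equal intervals. Constants do not depend on $n$.

\emph{Step 1: a finite approximation of the path.} Let $\eta_l$ be the $\frac14$-H\"older seminorm of $s\longmapsto\sqrt nX_{(l-1+s)T/n}$ on $[0,1]$. Since $\E[|X_t-X_s|^8]\le C|t-s|^4$, Kolmogorov's criterion gives $\E[\eta_l^4]\le C$. The least integer $J\ge1$ with $\sum_{l\le n}\eta_l^4\le nJ^4$ therefore satisfies $\E[J^4]\le C$.

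Cut the $l$-th interval into $1+\lfloor\eta_l^4/J^4\rfloor$ equal pieces. There are at most $2n$ pieces in all, and $X$ oscillates by at most $J/\sqrt n$ on each. At their endpoints, round the coordinates of $X-x_0$ down to multiples of $J/\sqrt n$, then interpolate linearly and add $x_0$. The resulting path $X^n$ is within $CJ/\sqrt n$ of $X$. Each rounded coordinate moves by $-1$, $0$ or $1$ lattice steps over a piece. Given $J$, there are thus at most $4^n$ partitions, and at most $3^{2mn}$ paths for each of them.

On $\{J>n\}$, redefine $X^n\coloneqq x_0$. By the Cauchy--Schwarz inequality, this adds at most $C/n^2$ to the mean square error. Then $X^n$ takes at most $\e^{Cn}$ values, $\|X^n\|_T\le Cn^{3/2}$, and $\E[\|X-X^n\|_T^2]\le C/n$.

\emph{Step 2: the upper bound.} Let $Z^n_t$ be $\hat Z_t$ rounded to $n^{-1}\mathbb Z^d$ if $|\hat Z_t|\le n$, and $0$ otherwise. Set $\alpha^n_t\coloneqq\Lambda_t(X^n,\hat\mu_t,Z^n_t)$. As $\Lambda_t$ is Lipschitz, $A$ is bounded and $\hat Z$ is square-integrable,
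\[
\E\int_0^T\bar d^2(\hat\alpha_t,\alpha^n_t)\dd t\le\frac Cn+C\int_0^T\hat\PP\big[|\hat Z_t|>n\big]\dd t\le\frac Cn .
\]
For a law on a finite set $E$, the expected total variation distance to the empirical measure of $N$ samples is at most $\sqrt{\#E/N}$, by the Cauchy--Schwarz inequality. So if a random element $U$ is approximated by an $E$-valued $U'$, the triangle inequality gives, for independent copies $U^j$ of $U$,
\[
\E\Big[\Wc_2^2\big(L^N(U^1,\dots,U^N),\Lc(U)\big)\Big]\le6\,\E\big[\mathrm{dist}^2(U,U')\big]+3\,\mathrm{diam}(E)^2\sqrt{\#E/N},
\]
where $\Lc(U)$ is the law of $U$. Apply this with $U'=X^n$ and with $U'=(X^n_{\cdot\wedge t},\alpha^n_t)$. We obtain $\Gamma_N\le C/n+Cn^3\e^{Cn}/\sqrt N$. Taking for $n$ the integer part of a small multiple of $\log N$ gives $\Gamma_N\le C/\log N$.

\emph{Step 3: the lower bound.} If $M\equiv0$, then $\sigma_s$ and $\beta_s$ vanish almost everywhere. In that case $X\equiv x_0$ and $\Gamma_N\le T\gamma_N$. Otherwise, it suffices to prove that $\gamma_N\ge1/(C\log N)$. Projections decrease $\Wc_2$, so we may replace $X$ by one coordinate whose martingale part, still denoted by $M$, is not zero.

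For a real path $y$, let $\nabla y\in\R^n$ be the vector of its increments over the $n$ equal intervals. Since $|\nabla M|^2\longrightarrow\langle M\rangle_T$ in probability, there are $\theta,\kappa,p>0$ such that, for all large $n$, the event
\[
G_n\coloneqq\big\{|\nabla M|\ge3\theta,\ \text{and }|\beta_s|+|\sigma_s|\le\kappa\text{ for a.e. }s\big\}
\]
has probability at least $2p$. Fix a deterministic path $y$. On $G_n\cap\{\|X-y\|_T\le\theta/(4\sqrt n)\}$ we have $|\nabla M-\nabla y|\le\theta/2+\kappa T/\sqrt n\le\theta$ for large $n$. On this event, therefore,
\[
|\nabla y|\ge2\theta\quad\text{and}\quad\nabla y\cdot\nabla M\ge\tfrac12|\nabla y|^2 .
\]
Now $\nabla y\cdot\nabla M$ is the terminal value of a continuous martingale $I$, the integral of a deterministic step function against $M$, and $\langle I\rangle_T\le\kappa^2T|\nabla y|^2/n$ on $G_n$. The exponential inequality $\hat\PP[I_T\ge u,\langle I\rangle_T\le v]\le\e^{-u^2/(2v)}$ shows that the event has probability at most $\exp(-n\theta^2/(2\kappa^2T))$, whatever $y$ is.

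For $n\coloneqq\lceil4\kappa^2T\theta^{-2}\log N\rceil$, this bound is at most $N^{-2}$. Given any $N$ paths, with $N$ large, $X$ is thus farther than $\theta/(4\sqrt n)$ from all of them with probability at least $2p-1/N\ge p$. Hence $\gamma_N\ge p\theta^2/(16n)$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}

By Lemma \ref{lem:moments} and the compactness of $A$, $\Err_N\le C$. All three bounds are therefore trivial when $NR_N^2>1$. When $NR_N^2\le1$, Propositions \ref{prop:core} and \ref{prop:sampling} give \eqref{eq:main} with $R_N^2$ in place of $NR_N^2$. They also give the convergence.

In the setting of \eqref{eq:joint}, $b_t$ and $f_t$ are unchanged if, in their measure argument, each path $x$ is replaced by the constant path $x_t$. The same is then true of the unique maximiser $\Lambda_t$, and it is true of $g$ with $t=T$. So Assumption \ref{ass}.$(ii)$--$(iv)$ holds with $\Wc_2(\xi,\xi')$ and $\Wc_2(\mu,\mu')$ replaced by the distances between the laws of $(x_t,a)$ and of $x_t$, respectively. These pseudo-distances are dominated by the original ones, so they also satisfy \eqref{eq:triangle}. Section \ref{sec:limit} thus applies unchanged, with $\Gamma_N$ replaced by
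\[
\E\bigg[\Wc_2^2\big(L^N(\bar\X_T),\Lc(\bar X^1_T)\big)+\int_0^T\Wc_2^2\big(L^N(\bar\X_t,\bar\alpha_t),\Lc(\bar X^1_t,\bar\alpha^1_t)\big)\dd t\bigg].
\]
In the setting of \eqref{eq:marg}, we may further replace the law of $(x_t,a)$ by the product of its marginals. The squared distance between two such products is the sum of the squared distances between the marginals, which is again dominated by the original squared distance. The integrand above is then replaced by this sum.

By Fournier and Guillin \cite[Theorem 1]{FG}, the empirical measure of $N$ independent samples from a law on $\R^n$ with finite fifth moment is at mean squared $\Wc_2$-distance at most $Cr_{N,n}$ from that law, where $C$ depends only on $n$ and on a bound for this moment. Together with Lemma \ref{lem:moments}, this gives \eqref{eq:joint} and \eqref{eq:marg}, again with $R_N^2$ in place of $NR_N^2$.\qed

\end{document}
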